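\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Exact ground-state classification of spin-orbit coupled spinor Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine mean-field ground states of Rashba spin-orbit coupled spinor condensates without assuming any symmetry or any number of plane waves. For spin 2 and all stable contact interactions, we prove that there are exactly four phases, namely the plane wave, the stripe, one triangular lattice and one square lattice, and we obtain every phase boundary in closed form. For higher spins, repulsive contact interactions alone produce quasicrystals: a fivefold one occurs for spin 7, and an $n$-fold one occurs for every odd $n\ge5$ once the spin is large enough. The results are first established on the ring of degenerate single-particle states. They are then shown to give the energy, and in the lattice and quasicrystal phases the local order parameter, of the unrestricted trapped ground state in the Thomas-Fermi limit with strong spin-orbit coupling.
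\end{abstract}

\maketitle

\section{Introduction}
Synthetic spin-orbit (SO) coupling has been realized for atomic Bose-Einstein condensates (BECs) in one and two dimensions \cite{lin2011,wu2016}. The isotropic Rashba coupling is of special interest because its single-particle ground states fill a ring in momentum space. The kinetic energy does not distinguish among their superpositions, so even a weak interaction decides the spatial structure of the condensate.

Wang {\it et al.} \cite{wang2010} found plane-wave and stripe phases for pseudo spin 1/2 and spin 1. For spin 2, numerical minimization revealed triangular and square lattices as well \cite{xu2011,kawakami2011}. Further lattices were found in traps \cite{hu2012,sinha2011}. Xu, Kawaguchi, You and Ueda \cite{xu2012} organized these findings by symmetry. They superposed $n$ equally spaced plane waves of equal weight, fixed the phases by imposing a discrete group, and identified triangular, square and kagome states among numerical ground states. Later work treated the vortices of such states \cite{xu2013} and related solitons \cite{kaur2022}. For two components, existence and limiting properties of ground states were studied in Refs.~\cite{bao2015,aftalion2013}. Quasicrystals were predicted from a variational ansatz when long-range dipolar forces are added \cite{gopalakrishnan2013}.

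A symmetry classification supplies candidates, and hence upper bounds on the energy. It cannot exclude a distorted or less symmetric competitor. In fact, the simulated annealing of Ref.~\cite{xu2011} returned slightly unequal angles and weights. To our knowledge, none of these lattices has been proved to be a ground state. In this article we supply matching lower bounds. They settle the whole spin-2 phase diagram, and they yield quasicrystal phases that need no long-range force. We also derive the reduction to the ring from the trapped Gross-Pitaevskii functional. A comparable limit for the energy and the coarse-grained density was recently obtained for rapidly rotating scalar BECs \cite{difratta2026}.

Section II introduces the model and states the results. Section III gives the energy of an arbitrary superposition on the ring. Sections IV--VII treat the plane-wave and stripe, triangular-lattice, square-lattice and quasicrystal phases in turn. Section VIII deals with the trap, and Sec.~IX is a summary.

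\section{Model Hamiltonian}
We use the model of Ref.~\cite{xu2012}: $N$ atoms of spin $F$ in a two-dimensional harmonic trap, with $F=1/2$ or $F$ a positive integer. In oscillator units the mean-field energy per atom, shifted by $v^2/2$, is
\begin{align}
\mathcal E[\psi]=\int d\bm\rho\,\Big\{&\psi^\dag\Big[\frac{\mathbf p^2+v^2+\rho^2}{2}+\frac vF(p_xF_x+p_yF_y)\Big]\psi\nonumber\\
&+\frac N2\,\mathcal I(\psi)\Big\},
\label{gp}
\end{align}
where $\int|\psi|^2=1$ and $v>0$. For integer spin,
\begin{equation}
\mathcal I(\psi)=\sum_{S=0,2,\dots,2F}g_S\,|\mathcal P_S(\psi\otimes\psi)|^2,
\end{equation}
where $\mathcal P_S$ projects onto total spin $S$. For $F=2$ this is \cite{kawaguchi2012}
\begin{equation}
\mathcal I=\alpha|\psi|^4+\beta|\psi^\dag\vec F\psi|^2+\gamma|\Theta|^2,
\end{equation}
with $\Theta=\sum_m(-1)^m\psi_m\psi_{-m}$, $g_4=\alpha+4\beta$, $g_2=\alpha-3\beta$ and $g_0=\alpha-6\beta+5\gamma$. For $F=1$ the $\gamma$ term is omitted, and $g_2=\alpha+\beta$, $g_0=\alpha-2\beta$. For $F=1/2$ we take $\mathcal I=\alpha|\psi|^4+\beta(|\psi_{1/2}|^2-|\psi_{-1/2}|^2)^2$.

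We call the interaction stable if $\mathcal I(\psi)>0$ for all $\psi\ne0$. For $F=1/2$ and $1$ this means $\alpha>0$ and $\alpha+\beta>0$. For $F=2$ it means
\begin{equation}
\alpha>0,\qquad\alpha+4\beta>0,\qquad\alpha+\gamma>0 .
\label{stable}
\end{equation}
The cyclic, ferromagnetic and nematic spinors show that these conditions are necessary. They are sufficient because of the standard inequality
\begin{equation}
|\psi^\dag\vec F\psi|^2\le F^2\left(|\psi|^4-|\Theta|^2\right).
\label{pointwise}
\end{equation}
To verify it, write $\psi=e^{i\chi}(\xi+i\xi')$ with $\xi,\xi'$ orthogonal and time-reversal invariant. Then $|\Theta|=\big||\xi|^2-|\xi'|^2\big|$, and the spin density along any axis is at most $2F|\xi||\xi'|$.

Let $\zeta(\varphi)=e^{-i\varphi F_z}\zeta(0)$, where $\zeta(0)$ is the normalized spinor with $F_x=-F$. A {\it ring state} is a finite superposition of single-particle ground states of the untrapped system,
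\begin{equation}
\Phi(\mathbf s)=\sum_ja_j\,e^{i\mathbf k_j\cdot\mathbf s}\zeta(\varphi_j),\qquad\sum_j|a_j|^2=1,
\label{ring}
\end{equation}
with $\mathbf s=v\bm\rho$ and distinct unit vectors $\mathbf k_j=(\cos\varphi_j,\sin\varphi_j)$. The number of waves, their directions and their complex amplitudes are all free. Let $Q$ be the spatial average of $\mathcal I(\Phi)$, and let $Q_*$ be its infimum over all ring states. We prove three statements.

(A) {\it For $F=2$ and every stable interaction, $Q_*=\min\{Q_1,Q_2,Q_3,Q_4\}$, where}
\begin{align}
Q_1&=\alpha+4\beta,& Q_3&=\tfrac{385}{384}\alpha+\tfrac7{96}\beta+\tfrac{27}{64}\gamma,\nonumber\\
Q_2&=\alpha+\gamma,& Q_4&=\alpha+\tfrac34\beta+\tfrac1{16}\gamma .
\label{four}
\end{align}
{\it Here $Q_n$ is the energy of $n$ equally spaced waves of equal weight, with $a_0a_2=-a_1a_3$ for $n=4$. If one $Q_n$ is strictly smallest, that state is the only minimizer up to gauge transformations, translations and spin-space rotations.}

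(B) {\it For every odd $n\ge3$ and every sufficiently large integer $F$, there is a nonempty open set of positive couplings $g_S$ for which the minimizers of $Q$ are exactly the states with $n$ equally spaced waves of equal weight. For $n=5$ the same conclusion holds at $F=7$ when $g_{14}>0$ and the other couplings vanish.}

(C) {\it Fix $F$ and a stable interaction, and let $N\to\infty$ with $N/v^4\to0$. Then}
\begin{equation}
\inf\mathcal E=\tfrac23\mu\sqrt N\,[1+o(1)],\qquad\mu=\sqrt{Q_*/\pi}.
\label{tf}
\end{equation}
{\it Suppose in addition that $Q_3$ or $Q_4$ is strictly smallest in (A), or that the couplings are those of (B). Let $\psi$ be a ground state and $n_{\rm TF}(\mathbf r)=(\mu-r^2/2)_+/Q_*$. Then for each fixed $s_0$,}
\begin{equation}
\inf_{\Phi}\int_{|\mathbf s|<s_0}\!\!d\mathbf s\,\Big|N^{\frac14}\psi\Big(N^{\frac14}\mathbf r+\frac{\mathbf s}v\Big)-\sqrt{n_{\rm TF}(\mathbf r)}\,\Phi(\mathbf s)\Big|^2
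\label{local}
\end{equation}
{\it tends to zero in measure on the disk $r^2<2\mu$. The infimum runs over the minimizers of $Q$.}

The limit in (C) means that the chemical potential is large compared with the trap frequency and small compared with the SO energy. Equation (\ref{local}) says that the ground state then displays the predicted pattern around all but a vanishing fraction of the points of the cloud.

\section{Symmetry analysis}
A nonzero sum of two unit vectors in the plane determines the unordered pair. Only forward scattering and the scattering of opposite pairs therefore contribute to $Q$, as is familiar for Rashba bosons \cite{gopalakrishnan2011,gopalakrishnan2013}.

Let $n_j=|a_j|^2$, and let $\bar j$ denote the direction opposite to $j$. We group the waves into {\it lines} $\{p,\bar p\}$ with $0\le\varphi_p<\pi$, setting $a=0$ at an empty end and omitting empty lines. Define
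\begin{equation}
w_p=n_p+n_{\bar p},\quad m_p=n_p-n_{\bar p},\quad d_p=2a_pa_{\bar p},
\end{equation}
so that $w_p^2=m_p^2+|d_p|^2$. Parseval's identity for $\Phi\otimes\Phi$ gives
\begin{align}
Q={}&\frac{K(0)}2\sum_jn_j^2+\sum_j\sum_{l\ne j,\bar j}K(\theta_{jl})n_jn_l\nonumber\\
&+\sum_{p,p'}V(\theta_{pp'})\,d_p^*d_{p'},
\label{Q}
\end{align}
with $\theta_{jl}=\varphi_j-\varphi_l$. For integer spin the kernels are
\begin{equation}
K=2\sum_{S\,\rm even}g_S\,\omega_S,\qquad V=\sum_{S\,\rm even}g_S\kappa_SP_S(\cos\theta).
\label{KV}
\end{equation}
Here $\omega_S=|\mathcal P_S\,\zeta(0)\otimes\zeta(\theta)|^2$, $\kappa_S$ is its value at $\theta=\pi$, and $P_S$ is the Legendre polynomial. The latter appears because $\zeta(\varphi)\otimes\zeta(\varphi+\pi)$ has zero total spin along its own axis.

Throughout we abbreviate
\begin{equation}
c=\cos\theta,\quad x=\cos^2\frac\theta2,\quad y=1-x,\quad J=2F .
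\end{equation}
The state $\zeta(0)\otimes\zeta(\theta)$ has total projection $M$ along the first spin with probability $\binom JMx^My^{J-M}$. The relevant squared Clebsch-Gordan coefficient is \cite{varshalovich}
\begin{align}
\langle F,F;F,M-F|S,M\rangle^2&=\kappa_S\frac{(S+M)!\,(J-M)!}{J!\,M!\,(S-M)!},\nonumber\\
\kappa_S&=\frac{(2S+1)\,J!^2}{(J-S)!\,(J+S+1)!}.\nonumber
\end{align}
Hence, for even and odd $S$ alike,
\begin{align}
\omega_S&=\kappa_S\sum_{M=0}^S\frac{(S+M)!}{M!^2(S-M)!}\,x^My^{J-M}\nonumber\\
&=\kappa_S\,y^JP_S\Big(\frac{1+x}{1-x}\Big).
\label{omega}
\end{align}

Equation (\ref{Q}) depends on the phases of the $a_j$ only through the $d_p$. For a plane wave, a stripe or three equally spaced waves, all phases can be removed by a gauge transformation and a translation. For four equally spaced waves only the relative phase $\Delta$ of the two $d_p$ survives \cite{xu2012}. The state in (A) has $\Delta=\pi$.

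We now put $Q$ in a form suited to lower bounds. Let $K_e$ and $K_o$ be the parts of $K$ that are even and odd in $c$. The plane wave has $Q_1=K(0)/2$, and the stripe has $Q_2=K(0)/4+K(\pi)/2$. Since $V(0)=K(\pi)/2$, Eq.~(\ref{Q}) becomes
\begin{align}
Q={}&\sum_p\left(Q_1m_p^2+Q_2|d_p|^2\right)\nonumber\\
&+\sum_{p\ne p'}\left(K_e\,ww'+K_o\,mm'+V\,d\cdot d'\right),
\end{align}
where primes refer to $p'$ and $d\cdot d'={\rm Re}\,d^*d'$. For arbitrary real $q$ and $\epsilon$, define
\begin{gather}
\epsilon_m=Q_1-q-\epsilon,\qquad\epsilon_d=Q_2-q-\epsilon,\nonumber\\
R_w=K_e-q-\epsilon(2c^2-1),\nonumber\\
R_m=K_o-\epsilon_mc,\qquad R_d=V-\epsilon_d .
\end{gather}
Using $\sum_pw_p=1$, we obtain the identity
\begin{align}
Q-q={}&\epsilon\Big|\sum_pw_pe^{2i\varphi_p}\Big|^2+\epsilon_m\Big|\sum_pm_pe^{i\varphi_p}\Big|^2+\epsilon_d\Big|\sum_pd_p\Big|^2\nonumber\\
&+\sum_{p\ne p'}\left(R_w\,ww'+R_m\,mm'+R_d\,d\cdot d'\right).
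\label{identity}
\end{align}
By the Cauchy-Schwarz inequality, $|mm'|+|d||d'|\le ww'$. Each term of the last sum is thus at least
\begin{equation}
\left(R_w-\max\{|R_m|,|R_d|\}\right)ww' .
\label{slack}
\end{equation}
Consequently $Q\ge q$ whenever $\epsilon,\epsilon_m,\epsilon_d\ge0$ and the bracket in Eq.~(\ref{slack}) is nonnegative for $|c|<1$. This adapts the linear programming method for point configurations \cite{yudin1993,cohn2007} to variable weights and to the pair amplitudes $d_p$.

\section{Plane-wave and stripe phases}
\label{pw}
We first recover the phases of Ref.~\cite{wang2010}, now among all ring states. In each use of Eq.~(\ref{identity}) in this section we take $\epsilon=0$ and $q=\min\{Q_1,Q_2\}$, and the bracket in Eq.~(\ref{slack}) is strictly positive for $|c|<1$. A minimizer then occupies a single line. It is a stripe if $\epsilon_m>0$ and a plane wave if $\epsilon_d>0$.

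For $F=1/2$, direct evaluation gives Eq.~(\ref{Q}) with $K=\alpha+\beta+(\alpha-\beta)x$ and $V=(\alpha+\beta)c/2$. If $\beta<0$, then
\[
R_w=\alpha/2,\quad R_m=\alpha c/2,\quad R_d=(\alpha+\beta)c/2,
\]
so the minimizer is the stripe and $Q_*=\alpha+\beta/2$. If $\beta>0$, then $Q\ge\alpha$, with equality only when both spin components have constant modulus. A trigonometric polynomial of constant modulus has a single frequency, since the beat between two extreme frequencies cannot cancel. The minimizer is thus the plane wave.

For $F=1$, Eqs.~(\ref{KV}) and (\ref{omega}) give $K=2(\alpha+\beta)x+(\alpha-\beta)y^2$ and $V=(\alpha-\beta)/2-(\alpha+\beta)xy$. If $\beta>0$, then
\[
4R_{w,d}=\alpha(1+c^2)\pm\beta(3-c^2),\quad 2R_m=(\alpha+\beta)c,
\]
and the minimizer is the stripe, with $Q_*=\alpha$. If $\beta<0$, then
\[
4R_{w,d}=(\alpha\mp\beta)(1+c^2),\quad 2R_m=(\alpha+3\beta)c,
\]
and it is the plane wave, with $Q_*=\alpha+\beta$.

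For $F=2$ we find $K=2(\alpha+4\beta)x^2+4(\alpha-2\beta)xy^2+(\alpha-4\beta+2\gamma)y^4$, and
\begin{align}
K_e&=\alpha(1+A)+\beta B+2\gamma A,\nonumber\\
K_o&=(\alpha-2\gamma)C+6\beta c,\nonumber\\
V&=\alpha A-\beta B+\gamma,
\end{align}
where
\[
A=\frac{1+6c^2+c^4}{16},\quad B=\frac{3+6c^2-c^4}4,\quad C=\frac{c+c^3}4 .
\]
The values in Eq.~(\ref{four}) follow from $Q_3=K(0)/6+2K(2\pi/3)/3$ and $Q_4=[Q_2+K(\pi/2)-V(\pi/2)]/2$.

\begin{table}[t]
\caption{The spin-2 phase diagram within the closure of the stable region (\ref{stable}). Each phase is the convex cone generated by the listed vectors of Eq.~(\ref{rays}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Phase&Region&Generators\\ \hline
Plane wave&$\gamma\ge4\beta$, $\gamma\ge52\beta$&$X_1,X_3,X_4,X_8$\\
Stripe&$\gamma\le4\beta$, $5\gamma\le4\beta$,&$X_1,X_2,X_4,$\\
&$222\gamma\le\alpha+28\beta$&$X_6,X_7$\\
Triangular&$222\gamma\ge\alpha+28\beta$,&$X_5,X_6,X_7$\\
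&$\alpha+138\gamma\le260\beta$&\\
Square&$5\gamma\ge4\beta$, $\gamma\le52\beta$,&$X_1,X_5,X_7,X_8$\\
&$\alpha+138\gamma\ge260\beta$&
\end{tabular}
\end{ruledtabular}
\end{table}

Comparing the four linear functions $Q_n$ divides the space of couplings $(\alpha,\beta,\gamma)$ into the cones of Table~\ref{tab}, whose generators are
\begin{align}
X_1&=(1,0,0),&X_5&=(0,69,130),\nonumber\\
X_2&=(0,1,0),&X_6&=(0,111,14),\nonumber\\
X_3&=(0,0,1),&X_7&=(748,5,4),\nonumber\\
X_4&=(4,-1,-4),&X_8&=(0,1,52).
\label{rays}
\end{align}
For a fixed state, $Q-Q_n$ is linear in the couplings. {\it It therefore suffices to prove $Q\ge\min_nQ_n$ at these eight points.} Moreover, an interior point of a cone is a strictly positive combination of all its generators. A minimizer there must then be a minimizer at each generator.

Four of the points are immediate. At $X_1$ the mean of $|\Phi|^4$ is at least 1. At $X_2$, $X_3$ and $X_4$ we have $\min_nQ_n=0$ and $\mathcal I\ge0$, using Eq.~(\ref{pointwise}) for $X_4$. The other four are treated in Secs.~\ref{tri} and \ref{sq}.

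Granting those bounds, uniqueness in the first two phases follows as above. At $X_3$ we have $\epsilon_d=1$, $R_d=0$, $R_w+R_m=2y^4$ and $R_w-R_m=2x^4$, so only the plane wave minimizes. At $X_1+X_2$ we have $\epsilon_m=4$, $R_{w,d}=A\pm B$ and $R_w+R_m=x^4+4x^3(1+y)$, with $R_w-R_m$ obtained by exchanging $x$ and $y$. Only the stripe minimizes there.

\section{Triangular-lattice phase}
\label{tri}
At $X_5$, where $Q_3=Q_4=479/8$, we choose $q=479/8$ and $\epsilon=931/24$. Then $\epsilon_m=532/3$, $\epsilon_d=94/3$, and
\begin{align}
12R_w&=563+1481c^2-12c^4,\nonumber\\
12R_m&=2060c-780c^3,\nonumber\\
12R_d&=563-1242c^2+207c^4 .
\end{align}
It follows that
\begin{align}
12(R_w\mp R_m)&=(1\mp2c)^2(563\pm192c-3c^2),\nonumber\\
12(R_w-R_d)&=c^2(2723-219c^2),\nonumber\\
12(R_w+R_d)&=1126+239c^2+195c^4 .
\label{X5}
\end{align}
All of these are nonnegative for $|c|\le1$, so $Q\ge479/8$.

Equality leaves two options for each pair of lines. In the first, each line carries one wave and the two waves enclose the angle $2\pi/3$. In the second, the lines are perpendicular, $m=m'=0$, and $d,d'$ have opposite phases. One line cannot take part in both options. The vanishing of the three squares in Eq.~(\ref{identity}) excludes a single line and forces the weights to be equal. Hence {\it the only minimizers at $X_5$ are the triangular state and the square state with $\Delta=\pi$.}

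At $X_6$ and $X_7$ we have $\min_nQ_n=Q_2=Q_3$, and the termwise bound (\ref{slack}) is not enough. We take $q=Q_2$ and $\epsilon=0$, so that $\epsilon_d=0$ and $\epsilon_m=4\beta-\gamma>0$. Since $A\ge1/16$, $B\ge3/4$ and $5\gamma\le4\beta$,
\begin{align}
R_w+R_d&=2(\alpha+\gamma)A\ge0,\nonumber\\
R_w-R_d&=2(\beta B+\gamma A-\gamma)\ge0 .\nonumber
\end{align}
Thus $R_www'+R_d\,d\cdot d'\ge R_w(ww'-|d||d'|)\ge R_w|mm'|$.

Place the weight $\nu_j=|m_p|$ at the more populated end $j$ of each line. No two of these directions are opposite. Equation (\ref{identity}) and $R_w+R_m=\alpha x^4+4\beta x^3(1+y)-2\gamma y(1-y^3)$ yield
\begin{equation}
Q-Q_2\ge\epsilon_m\,\nu^T\Gamma\nu,
\end{equation}
where $\Gamma_{jj}=1$ and, for $j\ne l$,
\begin{equation}
\Gamma_{jl}=\cos\theta_{jl}+2x[h(x)-1]=2xh(x)-1
\label{Gamma}
\end{equation}
with $x=\cos^2(\theta_{jl}/2)$ and
\begin{equation}
h=\begin{cases}(194+42x+194x^2-104x^3)/215&\text{at }X_6,\\(1+6x+x^2+92x^3)/4&\text{at }X_7.\end{cases}
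\end{equation}
On $0\le x\le1$, both functions have three properties:

(i) $h$ is positive and strictly increasing, and $h(1/4)=1$;

(ii) $xh(x)>1$ for $x\ge3/4$;

(iii) $h(x)\ge(4x)^b$ for some $b>0$.

The first two are checked by differentiating and by evaluating at $x=1/4$ and $3/4$. At $X_7$, $h$ is a convex combination of powers of $4x$, so (iii) is the weighted inequality of arithmetic and geometric means. At $X_6$ we set $b=239/1720$ and write
\[
h=1+b(4x-1)+(x-\tfrac14)^2\,\frac{142-104x}{215},
\]
so (iii) follows from Bernoulli's inequality.

We claim that $\nu^T\Gamma\nu\ge0$ for all $\nu\ge0$. The proof begins with a reduction of the support in the manner of Motzkin and Straus \cite{motzkin1965}. Suppose that the claim fails. Take a counterexample with the fewest nonzero entries, discard the other directions, and minimize the form subject to $\nu\ge0$ and $\sum_j\nu_j=1$. At the minimum all $\nu_j$ are positive, so $\Gamma\nu=\lambda(1,\dots,1)^T$ with $\lambda<0$. Then
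\begin{equation}
z^T\Gamma z>0\quad\text{if $z$ has entries of both signs.}
\label{mixed}
\end{equation}
Otherwise, choose the sign of $z$ so that $\sum_jz_j\ge0$. On $\nu+tz$ the form equals $\lambda+2t\lambda\sum_jz_j+t^2z^T\Gamma z$, which is negative for $t\ge0$. Increasing $t$ until an entry vanishes would give a smaller counterexample.

Applying Eq.~(\ref{mixed}) to a vector with two nonzero entries $1,-1$ gives $\Gamma_{jl}<1$. By (ii), any two directions enclose an angle larger than $\pi/3$.

Suppose that there are four or more directions. Then two consecutive gaps satisfy $t+t'\le\pi$, and equality is excluded because no directions are opposite. As both gaps exceed $\pi/3$, we have $t,t'<2\pi/3<t+t'<\pi$. On the three directions concerned, take
\[
z=(\sin t',\,-\sin(t+t'),\,\sin t).
\]
Since $\sum_jz_j\mathbf k_j=0$, the cosines in Eq.~(\ref{Gamma}) cancel against the diagonal. By (i), $h-1$ is positive for the two neighboring pairs, where $z_jz_l<0$, and negative for the outer pair, where $z_jz_l>0$. Thus $z^T\Gamma z<0$, which contradicts Eq.~(\ref{mixed}).

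One or two directions cannot give a negative form, because $\Gamma_{jl}\ge-1$. There remain three directions, with three values $x_1,x_2,x_3$. A symmetric $3\times3$ matrix with unit diagonal and off-diagonal entries $2Y_i-1$ has the determinant
\begin{equation}
16Y_1Y_2Y_3-4(1-Y_1-Y_2-Y_3)^2 .
\label{det}
\end{equation}
For $Y_i=x_i$ it is the Gram matrix of three coplanar vectors, and the determinant vanishes. Hence the four numbers
\[
4x_1,\quad4x_2,\quad4x_3,\quad8\sqrt{x_1x_2x_3}
\]
have mean at least 1. By convexity, so do their $(1+b)$th powers. For $Y_i=x_ih(x_i)$, property (iii) now gives
\begin{equation}
Y_1+Y_2+Y_3+2\sqrt{Y_1Y_2Y_3}\ge1 .
\label{had}
\end{equation}
This is the known criterion for such a form to be nonnegative on $\nu\ge0$ \cite{hadeler1983}. To see it directly, recall that $0<Y_i<1$, and scale the $Y_i$ down by a common factor until Eq.~(\ref{had}) is an equality. This can only lower $\nu^T\Gamma\nu$. The resulting matrix has zero determinant by Eq.~(\ref{det}), and its smaller principal minors are nonnegative. It is thus positive semidefinite, a contradiction.

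We have proved the bound at $X_5$, $X_6$ and $X_7$, so $Q_*=Q_3$ throughout the triangular cone. In its interior a minimizer must also minimize at $X_5$, and $Q_4>Q_3$. The minimizer therefore has exactly equal weights and angles of exactly $2\pi/3$.

\section{Square-lattice phase}
\label{sq}
Only $X_8$ remains, where $Q_1=Q_4=4$. We take $q=4$ and $\epsilon=0$, so that $\epsilon_m=0$, $\epsilon_d=48$, and
\begin{gather}
4R_w=13+162c^2+25c^4,\qquad4R_m=-80c-104c^3,\nonumber\\
4R_d=13-6c^2+c^4 .
\end{gather}
Clearly $R_w\ge|R_d|$. Furthermore,
\begin{align}
4(R_w+R_m)={}&\left(5c^2-\tfrac{52}5c+\tfrac72\right)^2\nonumber\\
&+\tfrac{471}{25}c^2-\tfrac{36}5c+\tfrac34 .
\end{align}
The quadratic in the second line has negative discriminant, so $R_w+R_m>0$. Replacing $c$ by $-c$ gives $R_w-R_m>0$. Hence $Q\ge4$.

The lower bound now holds at all eight points. In the interior of the square cone a minimizer must also minimize at $X_5$, and $Q_3>Q_4$. It is therefore the square state with $\Delta=\pi$. This completes the proof of (A).

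Several consequences can be read from Table~\ref{tab}. The stripe, triangular and square phases meet at $\alpha:\beta:\gamma=748:5:4$, and the triangular phase requires $\beta/\alpha>5/748$. For such $\beta$, increasing $\gamma$ leads from the stripe through the triangular and square lattices to the plane wave. The transitions occur at
\begin{equation}
\gamma=\frac{\alpha+28\beta}{222},\qquad\frac{260\beta-\alpha}{138},\qquad52\beta .
\end{equation}
This is the sequence found numerically in Ref.~\cite{xu2011}. The square pattern shown there at $(\beta,\gamma)/\alpha=(0.02,0.2)$ and the triangular one at $(0.2,0.2)$ fall in the corresponding cones. The point $(0.2,0.02)$, for which a lattice is shown in a finite trap, lies slightly on the stripe side, with $Q_3-Q_2\approx0.0056\alpha$.

Away from phase boundaries, the kagome lattices, the spin-1 lattices and the nematic vortex lattice of Ref.~\cite{xu2012} never minimize $Q$. They were found at $N\alpha\le0.5$, far from the Thomas-Fermi limit, so this does not conflict with that work.

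\section{Quasicrystal phase}
\label{qc}
Let $n\ge3$ be odd, and call the angles $2\pi j/n$ with $1\le j\le(n-1)/2$ nodes. Assume that all $g_S\ge0$. Suppose that $f(\theta)=\sum_{m=0}^{n-1}f_m\cos m\theta$ satisfies the following conditions:

(a) $f_m>0$ for $1\le m\le n-1$;

(b) $f(0)=K(0)/2$ and $f(\pi)<0$;

(c) $f\le K$ on $[0,\pi]$, with equality exactly at the nodes.

The last sum in Eq.~(\ref{Q}) is the interaction energy of the zero-momentum part of $\Phi\otimes\Phi$, and is nonnegative. Dropping it, we obtain
\begin{align}
Q&\ge\sum_{j,l}f(\theta_{jl})n_jn_l\nonumber\\
&=f_0+\sum_{m=1}^{n-1}f_m\Big|\sum_jn_je^{im\varphi_j}\Big|^2\ge f_0 .
\label{lp}
\end{align}
Equality requires that all waves lie on one regular $n$-gon and that their populations be equal. Conversely, such a state contains no opposite waves and has $Q=f_0$. To prove (B) it is thus enough to construct $f$.

We regard functions of $\theta$ as polynomials in $x$, and a prime means $d/dx$. The Dirichlet kernel $D=\sin(n\theta/2)/\sin(\theta/2)$ has degree $(n-1)/2$ in $x$, with simple zeros at the nodes. The cosine coefficients of $D$ are nonnegative, and those of $D^2$ are positive up to order $n-1$.

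(1) {\it Spin 7.} Let $n=5$, $g_{14}=1$, and let the other couplings vanish. This interaction is stable, since the highest nonzero component of $\psi$ gives a nonzero component of $\mathcal P_{14}(\psi\otimes\psi)$. Equation (\ref{omega}) and a standard expansion of $P_{14}$ give
\begin{equation}
K=2\binom{28}{14}^{-1}\sum_{k=0}^{14}\binom{14}k^2x^k .
\label{K7}
\end{equation}
At the nodes $x_{1,2}=(3\pm\sqrt5)/8$ we have, to the digits shown, $K_1=0.12109$, $K_1'=1.1533$, $K_2=1.66\times10^{-5}$ and $K_2'=5.51\times10^{-4}$. Let $f$ be the quartic that is tangent to $K$ at both nodes and equals 1 at $x=1$. Its Newton form is
\begin{align}
f={}&K_2+K_2'(x-x_2)+t_2(x-x_2)^2\nonumber\\
&+t_3(x-x_2)^2(x-x_1)+t_4(x-x_2)^2(x-x_1)^2,\nonumber
\end{align}
with $t_2=0.386$, $t_3=2.306$ and $t_4=0.32$. Its value at $x=0$ is $-0.009$, which proves (b). All five coefficients are positive, while $x-x_2=[\cos\theta+\cos(\pi/5)]/2$ and $(x-x_1)(x-x_2)=D/16$. This proves (a). Finally,
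\[
\frac{K-f}{(D/16)^2}=K[x_1,x_1,x_2,x_2,x]-t_4 .
\]
The divided difference on the right increases with $x\ge0$, because Eq.~(\ref{K7}) has positive coefficients. The left side is positive at $x=0$, so (c) follows.

(2) {\it Arbitrary odd $n$.} Choose $\cos(\pi/n)<a<1$ and $0<\eta<1-a$, and set
\begin{equation}
f_\infty=a+\cos\theta+\eta D^2,\qquad G=f_\infty+\lambda(1-x)D^2 .
\end{equation}
Then $f_\infty$ satisfies (a). It is negative at $\theta=\pi$, and positive at the nodes and at $\theta=0$. We fix $\lambda>0$ so large that $G(x)>0$ on $[0,1]$, and define
\begin{equation}
g_S=G\big(S(S+1)/J^2\big).
\label{design}
\end{equation}
These couplings are positive for large $J$.

Let $G_J(x)=\sum_{S=0}^Jg_S\omega_S(x)$, where Eq.~(\ref{design}) is used for odd $S$ as well. Equation (\ref{omega}) implies $x^J\omega_S(1/x)=(-1)^S\omega_S(x)$, and hence
\begin{equation}
K=G_J(x)+x^JG_J(1/x).
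\label{exch}
\end{equation}
Legendre's equation gives $\mathcal L\omega_S=S(S+1)\omega_S$, where
\[
\mathcal L\omega=y^2(x\omega')'+2Jxy\,\omega'+(J+J^2x)\omega .
\]
Since $\sum_S\omega_S=1$, we have $G_J=G(\mathcal L/J^2)1$. The operator $\mathcal L/J^2$ raises the degree of a polynomial by at most one. On polynomials of bounded degree it tends to multiplication by $x$. Thus $G_J$ has degree at most $n$, and its coefficients converge to those of $G$.

Let $f$ be the polynomial of degree at most $n-1$ that is tangent to $K$ at the nodes and equals $G_J(1)$ at $x=1$. By Eq.~(\ref{exch}), this is half the value of $K$ there. Fix a small $\delta>0$. On $[0,1-\delta]$ the last term of Eq.~(\ref{exch}) tends to zero with all its derivatives. The interpolation data of $f$ therefore converge to those of $f_\infty$, so $f\to f_\infty$. This proves (a) and (b) for large $J$.

On $[0,1-\delta]$ the quotient $(K-f)/D^2$ converges uniformly to $\lambda(1-x)>0$. On $[1-\delta,1]$ the polynomial $G_J-f$ vanishes at $x=1$. Its derivative converges to that of $\lambda(1-x)D^2$, which is negative there. Hence $K-f\ge x^JG_J(1/x)>0$ on this interval, and (c) follows.

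The polynomials $f$ and $(K-f)/D^2$ depend continuously on the couplings, and all the inequalities above are strict. They persist in a neighborhood of Eq.~(\ref{design}), which completes the proof of (B).

For $n\ge5$ these ground states are quasicrystals. The total density has a nonzero Fourier component at every $\mathbf k_j-\mathbf k_l$, since the nonzero differences are distinct and no two of the spinors are orthogonal. This set has $n$-fold symmetry, so by the crystallographic restriction it lies in no lattice.

\section{Trapped ground states}
We now prove (C). Put $\bm\rho=N^{1/4}\mathbf r$ and $\psi=N^{-1/4}u(\mathbf r)$. Then
\begin{equation}
\frac{\mathcal E}{\sqrt N}=\Lambda\langle u,Tu\rangle+\frac12\int d\mathbf r\left[r^2|u|^2+\mathcal I(u)\right],
\end{equation}
where $T=(k^2+1)/2+(k_xF_x+k_yF_y)/F\ge0$ and $\mathbf k=-i\nabla/L$. Both $\Lambda=v^2/\sqrt N$ and $L=vN^{1/4}$ tend to infinity.

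For the upper bound, normalize $u=\chi(\mathbf r)\Phi(L\mathbf r)$, where $\Phi$ is a ring state and $\chi$ is real, smooth and compactly supported, with $\int\chi^2=1$. Since $T\Phi=0$, the kinetic term is $(2N)^{-1}\int|\nabla\chi|^2|\Phi|^2\to0$. The remaining terms converge to $\frac12\int(r^2\chi^2+Q\chi^4)$. Letting $\chi^2\to n_{\rm TF}$ and $Q\to Q_*$ gives $2\mu/3$.

For the lower bound, consider normalized $u$ with bounded $\mathcal E/\sqrt N$. By stability, $\|u\|_4=O(1)$ and $\langle u,Tu\rangle=O(1/\Lambda)$. Fix a large integer $\ell$ and then a small $\delta=\delta(\ell)$. Below, $o(1)$ refers to $N\to\infty$ at fixed $\ell$, and the constants in $O(\cdot)$ do not depend on $\ell$.

(1) {\it Projection onto the ring.} Let $\mathsf P(\mathbf k)$ project onto the lowest band. Let $\Pi$ be $\mathsf P$ times a smooth radial cutoff, equal to 1 for $|k-1|<\delta/2$ and to 0 for $|k-1|>\delta$. Since $(1-\Pi)^2$ is bounded by a $\delta$-dependent multiple of $T$, we have $\|u-\Pi u\|_2^2\le{\rm const}/\Lambda$.

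To control the quartic term we first truncate $u$. Let $M(H)=\int_{|u|>H}|u|^2$. Because $\int_0^\infty HM(H)\,dH=\|u\|_4^4/2$, some $H\in[1,\Lambda^{1/4}]$ has $H^2M(H)=O(1/\ln\Lambda)$. Let $\tilde u$ equal $u$ where $|u|\le H$ and vanish elsewhere, and set $\bar u=\Pi\tilde u$. Then $\|\tilde u-\bar u\|_2=o(1/H)$. The kernel of $\Pi$ has a finite $L^1$ norm independent of $L$, so $\|\tilde u-\bar u\|_\infty\le{\rm const}\cdot H$. Together these give $\|\tilde u-\bar u\|_4=o(1)$. As $\mathcal I\ge0$,
\begin{equation}
\int\mathcal I(u)\ge\int\mathcal I(\bar u)-o(1),\qquad\|u-\bar u\|_2=o(1),
\label{step1}
\end{equation}
and $\|\bar u\|_4\le\|u\|_4+o(1)$.

(2) {\it Separation into arcs.} Take a smooth partition of unity on the annulus $|k-1|\le\delta$, made of $2\ell^5$ equally spaced rotated copies $\eta_i(\mathbf k)$ of one bump. We give the bump an angular half-width of $3/4$ of the spacing and a radial width of order $\ell^{-5}$. The kernels then have $L^1$ norms $O(1)$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_i\|\eta_i\bar u\|_4^4=O(1)$.

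Sort the indices $i$ by their residue modulo $\ell^4$. In some class, which has $2\ell$ members, $\sum_i\|\eta_i\bar u\|_4^4=O(\ell^{-4})$. By H\"older's inequality, the sum of these $\eta_i\bar u$ has $L^4$ norm $O(\ell^{3/4}\ell^{-1})$. Deleting it from $\bar u$ leaves $\sum_{\tau=1}^{2\ell}u_\tau$. The spectra of the $u_\tau$ lie over disjoint closed arcs of length less than $\pi/\ell$, and these arcs come in opposite pairs $\tau,\bar\tau$.

We now use the orthogonality that underlies the $L^4$ estimates of Fefferman and C\'ordoba \cite{fefferman1973}. The vector sums of two different unordered pairs of arcs are disjoint compact sets, unless both are opposite pairs. For small $\delta(\ell)$ the same holds for the spectra of the products $u_\tau\otimes u_{\tau'}$. In particular,
\[
\sum_\tau\|u_\tau\|_4^4\le\Big\|\sum_\tau u_\tau\Big\|_4^4=O(1).
\]

Let $\mathbf k_\tau$ be the center of arc $\tau$, let $\zeta_\tau$ be its spinor, and put $b_\tau=\zeta_\tau^\dag u_\tau$. Then $u_\tau-b_\tau\zeta_\tau=[\mathsf P(\mathbf k)-\mathsf P(\mathbf k_\tau)]u_\tau$. When cut off smoothly to a disk of radius $O(1/\ell)$, this multiplier has a kernel of $L^1$ norm $O(1/\ell)$. H\"older's inequality again shows that $\hat u=\sum_\tau b_\tau\zeta_\tau$ satisfies
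\begin{equation}
\|\bar u-\hat u\|_4=O(\ell^{-1/4}).
\label{step2}
\end{equation}
The disjointness of the spectra leaves in $\int\mathcal I(\hat u)$ exactly the terms of Eq.~(\ref{Q}). Therefore
\begin{equation}
\int\mathcal I(\hat u)=\int d\mathbf r\,Q\big(b(\mathbf r)\big),
\label{exact}
\end{equation}
where $Q(b)$ is the quartic form (\ref{Q}) with amplitudes $b_\tau(\mathbf r)$. By homogeneity, $Q(b)\ge Q_*|b|^4$ at every point, with $|b|^2=\sum_\tau|b_\tau|^2$.

(3) {\it Energy.} We have $r^2/2-\mu\ge-Q_*n_{\rm TF}$. For $\tau\ne\tau'$, the product $b_\tau^*b_{\tau'}$ is bounded in $L^1$ and has frequencies of order $L$. Its integral against the continuous, compactly supported function $n_{\rm TF}$ is thus $o(1)$. Combining Eqs.~(\ref{step1})--(\ref{exact}) and using $Q_*\int n_{\rm TF}^2=2\mu/3$, we find
\begin{align}
\frac{\mathcal E}{\sqrt N}-\frac{2\mu}3\ge{}&\frac12\int\left[Q(b)-Q_*|b|^4\right]\nonumber\\
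&+\frac{Q_*}2\int\left(|b|^2-n_{\rm TF}\right)^2\nonumber\\
&-O(\ell^{-1/4})-o(1).
\label{final}
\end{align}
Letting $N\to\infty$ and then $\ell\to\infty$ proves Eq.~(\ref{tf}). For ground states, both integrals in Eq.~(\ref{final}) vanish in this limit.

(4) {\it Local structure.} In the phases named in (C) there are $\kappa,\theta_0>0$ such that
\begin{equation}
Q(b)-Q_*|b|^4\ge\kappa{\sum_{p\ne p'}}'w_pw_{p'},
\label{rigid}
\end{equation}
where the sum runs over distinct lines that enclose an angle less than $\theta_0$. For spin 2 this holds because $X_5$ enters with positive weight and the expressions (\ref{X5}) are positive at $c=\pm1$. For the phases of Sec.~\ref{qc}, it holds because $K-f$ is positive at $\theta=0$ and $\pi$.

It follows that normalized states with $Q\to Q_*$ approach the set of minimizers. Indeed, divide the lines into finitely many groups of width less than $\theta_0$. By Eq.~(\ref{rigid}), all lines but the heaviest in each group carry vanishing total weight. Deleting them changes $Q$ by a vanishing amount. Along a subsequence the remaining directions and amplitudes converge. Lines with nonzero limiting weight stay at least $\theta_0$ apart, so the limit is a minimizer.

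Apply this to $b(\mathbf r)/|b(\mathbf r)|$ by means of Eq.~(\ref{final}). Outside a subset of the disk of vanishing measure, $b(\mathbf r)$ is concentrated on a bounded number of arcs. Their directions and amplitudes approach those of $\sqrt{n_{\rm TF}}\,\Phi$ for some minimizer $\Phi$ depending on $\mathbf r$.

We must still exclude that the many small amplitudes add up coherently. Group consecutive arcs into $2\ell_1$ equal sectors $\sigma$, where $\ell_1$ is large and fixed and $\ell$ is a multiple of $\ell_1$. Put $\tilde b_\sigma=\sum_{\tau\in\sigma}b_\tau$. With all sums restricted to $\sigma$, the disjointness of the spectra gives
\begin{align}
\int\Big(|\tilde b_\sigma|^2-\sum_\tau|b_\tau|^2\Big)^2&=\sum_{\tau\ne\tau'}\int|b_\tau b_{\tau'}|^2,\nonumber\\
\int\Big|\tilde b_\sigma\tilde b_{\bar\sigma}-\sum_\tau b_\tau b_{\bar\tau}\Big|^2&=\sum_{\tau\ne\tau'}\int|b_\tau b_{\bar\tau'}|^2 .
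\end{align}
The right sides vanish in the limit by Eqs.~(\ref{final}) and (\ref{rigid}). The finitely many $\tilde b_\sigma$ thus asymptotically have the populations and pair amplitudes of $\sqrt{n_{\rm TF}}\,\Phi$, each wave being assigned to the sector of its arc. These data fix the amplitudes up to phases that leave $Q$ unchanged, and we absorb such phases into $\Phi$.

Finally, let $\mathbf k_\sigma$ and $\zeta_\sigma$ belong to the center of sector $\sigma$. For $|\mathbf s|<s_0$, Plancherel's theorem gives
\[
\Big\|\hat u(\cdot+\mathbf s/L)-\sum_\sigma\tilde b_\sigma e^{i\mathbf k_\sigma\cdot\mathbf s}\zeta_\sigma\Big\|_2=O\Big(\frac{1+s_0}{\ell_1}\Big).
\]
Moving the waves of $\Phi$ to the centers of their sectors costs an error of the same order. By Eqs.~(\ref{step1}) and (\ref{step2}), $u-\hat u$ is small in $L^2$ on bounded sets. Letting $N\to\infty$, $\ell\to\infty$ and $\ell_1\to\infty$, in this order, proves the assertion about Eq.~(\ref{local}).

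\section{Summary}
We have classified the ground states of SO-coupled spin-1/2, spin-1 and spin-2 BECs among all superpositions on the Rashba ring. For spin 2 exactly four phases occur, with the boundaries given in Table~\ref{tab}, and their symmetry follows from the minimization. For higher spins, contact interactions stabilize quasicrystals of every odd order $n\ge5$. The minimum on the ring fixes the trapped energy in the Thomas-Fermi limit with strong SO coupling, where the lattices and quasicrystals appear as the local structure of the ground state.

All results concern mean-field theory. They do not assert that the pattern has a single orientation across the cloud, and they do not cover traps in which the interaction energy is comparable to the level spacing or smaller. The complete phase diagrams for $F\ge3$ remain open.

\end{document}
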